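\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\pt}[2]{\langle #1,#2\rangle}

\title{Incidence geometry in tropical linear spaces of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study points and lines in an arbitrary tropical plane, that is, a tropical linear space of rank three. We prove that the Sylvester--Gallai and Motzkin--Rabin theorems hold in every such plane for point sets that determine finitely many lines. Moreover, $n$ such points determine on the order of $n^2$ ordinary lines, uniformly in the plane. Without the finiteness hypothesis, the Sylvester--Gallai theorem fails in every tropical plane except the standard one. For the dual problem we prove a universality theorem: every simple matroid of rank three is the intersection pattern of tropical lines in some tropical plane. These results answer two questions of Brandt, Jones, Lee and Ranganathan, and a third up to a constant factor.
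\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the incidence geometry of points and lines in tropical linear spaces of rank $3$, which we call \textbf{tropical planes}. These include the tropicalizations of all linearly embedded planes $\mathbb P^2\hookrightarrow\mathbb P^r$ over valued fields, and many polyhedral surfaces that are not tropicalizations. Brandt, Jones, Lee and Ranganathan~\cite{BJLR} proved Sylvester--Gallai and Motzkin--Rabin theorems for the simplest example, the \textbf{standard} plane $\R^2$, and asked what happens in the others. Our first results treat all tropical planes at once.

Let $\cP$ be a finite subset of a tropical plane $L$. A tropical line in $L$ is \textbf{determined} by $\cP$ if it contains at least two points of $\cP$. It is \textbf{ordinary} if it contains exactly two.

\begin{maintheorem}[Sylvester--Gallai in tropical planes]\label{thm:SG}
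Let $\cP$ be a set of $n\geq 4$ points in any tropical plane, and suppose that $\cP$ determines finitely many tropical lines. Then $\cP$ determines an ordinary tropical line. In fact, it determines at least $10^{-9}n^2$ of them.
\end{maintheorem}

When the points of $\cP$ are coloured, a line determined by $\cP$ is \textbf{monochromatic} if all points of $\cP$ on it have one colour.

\begin{maintheorem}[Motzkin--Rabin in tropical planes]\label{thm:MR}
Let $\cP$ be as in Theorem~\ref{thm:SG}. For every colouring of $\cP$ in red and blue there is a monochromatic tropical line. In fact, there are at least $n(n-4)/24$ of them.
\end{maintheorem}

\noindent
The finiteness hypothesis in Theorem~\ref{thm:MR} is needed already in $\R^2$, while the Sylvester--Gallai theorem holds there without it~\cite{BJLR}. We show that this property characterizes the standard plane.

\begin{maintheorem}[Necessity of finiteness]\label{thm:fail}
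A tropical plane contains a finite set of four or more points with no ordinary tropical line if and only if it is not standard. The tropicalization of a generic complex plane in $\mathbb P^4$ contains arbitrarily large non-collinear sets of this kind.
\end{maintheorem}

In $\R^2$, duality makes statements about points equivalent to statements about lines. In general tropical planes, the duals of Theorems~\ref{thm:SG} and~\ref{thm:MR} are false, because lines can meet in any pattern at all.

\begin{maintheorem}[Universality for line arrangements]\label{thm:univ}
Let $M$ be a simple matroid of rank $3$ on a set $E$. There is a tropical plane containing tropical lines $(\ell_i)_{i\in E}$ such that any two meet in exactly one point, and three are concurrent if and only if their indices are collinear in $M$. If $M$ is realizable over $\mathbb C$, the plane can be taken to be the tropicalization of a plane over $\mathbb C(\!(t)\!)$.
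\end{maintheorem}

\subsection{Incidence geometry beyond the standard plane}
The classical Sylvester--Gallai theorem provides an ordinary line for every finite non-collinear set in the real plane, and the Motzkin--Rabin theorem is its two-coloured counterpart; see the survey~\cite{BM}. The ground field matters: the nine flexes of a complex cubic have no ordinary line. Tropical planes come from fields of every characteristic, and every rank $3$ matroid occurs in their local structure. One might therefore expect the flexes, or the Fano configuration, to be visible in a suitable tropical plane.

Three questions are posed in~\cite[Section 1.3]{BJLR}. The second asks whether the two theorems extend to tropical linear spaces of rank $3$, and is answered by Theorems~\ref{thm:SG}, \ref{thm:MR} and~\ref{thm:fail}. The third asks whether the Sylvester--Gallai theorem fails in the tropicalization of some linear embedding $\mathbb P^2\hookrightarrow \mathbb P^r$. By Theorem~\ref{thm:fail} it does, already for $r=3$. By Theorem~\ref{thm:SG}, however, every failure involves two points that lie on infinitely many lines. In particular, no linear embedding sends the nine flexes to distinct points joined by unique tropical lines.

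Several other works are related to ours. Tewari~\cite{Tew} proved a de Bruijn--Erd\H{o}s theorem in the standard plane. Spaces of lines in a tropical plane were studied by Lamboglia~\cite{Lam} and by Jell, Markwig, Rinc\'on and Schr\"oter~\cite{JMRS}. Wang~\cite{Wang} proved that two lines in a tropical plane always meet, and studied when points lie on a common hyperplane.

The proofs in~\cite{BJLR} rest on duality and Newton subdivisions, neither of which is available here. We work instead with the local matroids of the plane. We show that a line carries at most three points of $\cP$, and that a line with three points divides the remaining ones into three \emph{sectors}. A parity argument on sectors then produces an ordinary line.

\subsection{The number of ordinary tropical lines}
The first question of~\cite{BJLR} asks for the least number of ordinary lines determined by $n$ points. In the real plane the answer is linear in $n$, and Green and Tao~\cite{GT} found it exactly for large $n$. For the standard tropical plane, \cite{BJLR} gives the lower bound $n-3$, and reports no examples with asymptotically fewer than $n^2/4$ ordinary lines. Theorem~\ref{thm:SG} shows that the order of magnitude is $n^2$ in every tropical plane.

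The linear bound is sharp for tropical pseudolines~\cite{BJLR}, so a quadratic bound must use lengths. Our argument runs as follows. The three-point lines through a point $P$ have their centers on a tree rooted at $P$. Two limbs of this tree give two sets $S,T$ of positive real numbers. Given $s\in S$ and $t\in T$ with $t>s$, drawing two lines produces either an ordinary line or the element $t-s\in T$. If ordinary lines are scarce, then $S\times T$ is nearly closed under the Euclidean algorithm, which forces $S\cap T$ to be large. But each element of $S\cap T$ gives an ordinary line, and this line determines $P$.

We have not optimized the constant in Theorem~\ref{thm:SG}, and we do not determine its best value. In the other direction, Theorem~\ref{thm:gasket} gives sets in $\R^2$ with only $(\frac18+o(1))n^2$ ordinary lines, and shows that they are optimal within a natural class.

\subsection{Open questions}
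Two problems remain.

\begin{question}
Must a set as in Theorem~\ref{thm:SG} determine at least $(n-1)(n-3)/8$ ordinary lines?
\end{question}
\noindent By Theorem~\ref{thm:gasket}, this would be sharp whenever $n$ is a power of $3$.

\begin{question}
In which tropical planes does every sufficiently large finite set determine an ordinary line?
\end{question}
\noindent This holds for the standard plane and fails for the generic plane in $\mathbb P^4$. We do not know the answer for the generic plane in $\mathbb P^3$.

\subsection{Outline}
Section~\ref{sec:background} collects the facts we use about tropical planes and lines. Section~\ref{sec:SG} introduces sectors and produces one ordinary line. Section~\ref{sec:bounds} completes the proof of Theorem~\ref{thm:SG} and constructs sets with few ordinary lines. Theorems~\ref{thm:MR}, \ref{thm:fail} and~\ref{thm:univ} are proved in Sections~\ref{sec:MR}, \ref{sec:fail} and~\ref{sec:univ}.

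\section{Background}\label{sec:background}

Fix a finite set $E$. For $F\subseteq E$, write $e_F$ for its indicator vector. We work in $\R^E/\R e_E$ and use the same letter for a point and a representative. We use the minimum convention; negating coordinates gives the convention of~\cite{BJLR}.

\subsection{Tropical planes}
A \textbf{valuated matroid} of rank $3$ is a function $v:\binom E3\to\R\cup\{\infty\}$, not identically $\infty$, that satisfies the tropical Pl\"ucker relations~\cite{DW}. The triples of finite value are the bases of its \textbf{underlying matroid}, which we assume to be loopless. For $x\in\R^E$, the triples $B$ minimizing $v(B)-\sum_{f\in B}x_f$ are the bases of the \textbf{local matroid} $M_x$.

\begin{definition}
The \textbf{tropical plane} of $v$ is $L=\{x\in \R^E/\R e_E: M_x\text{ is loopless}\}$. It is \textbf{standard} if the underlying matroid has exactly three parallel classes, in which case $L$ is a copy of $\R^2$.
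\end{definition}

We use the following standard facts; see~\cite{Spe}, \cite[Chapter 4]{MS} and~\cite{Ham}.
\begin{enumerate}
\item[(L1)] The set $L$ is a finite union of closed polyhedra. It contains the coordinatewise minimum of any representatives of two of its points.
\item[(L2)] Let $x\in L$ and $\emptyset\neq F\subsetneq E$. Then $x+\varepsilon e_F\in L$ for all small $\varepsilon>0$ if and only if $F$ is a flat of $M_x$. In that case $M_{x+\varepsilon e_F}=M_x|F\oplus M_x/F$ for small $\varepsilon>0$.
\end{enumerate}
We call the rank $1$ flats of $M_x$ its \textbf{classes}. They partition $E$, and every flat is a union of classes. Every class is disjoint from some flat of rank $2$, as one sees by extending it to a basis.

\subsection{Segments and lines}
For two points $x,y$, put
\[
D(x,y)=\{f\in E: y_f-x_f>\min(y-x)\}.
\]
The \textbf{segment} $[x,y]$ consists of the points $\min(x+\lambda e_E,y)$ with $\lambda\in\R$; see~\cite{DS}. For $x\ne y$ it is a polygonal path that leaves $x$ in the direction $e_{D(x,y)}$. A point $z$ of it is determined by its \textbf{distance} $\max(z-x)-\min(z-x)$ from $x$. Directly from the definitions,
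\[
z\in[x,y]\quad\text{if and only if}\quad D(z,x)\cap D(z,y)=\emptyset .
\]
If $x,y\in L$ are distinct, then $[x,y]\subset L$ by (L1). Hence $D(x,y)$ is a flat of $M_x$ of rank $1$ or $2$, by (L2).

A \textbf{tropical line} is a tropical linear space of rank $2$. Equivalently~\cite{SS,MS}, it is a tree with finitely many straight edges, some unbounded, such that at each of its points $x$ the outgoing directions are $e_{F_1},\dots,e_{F_k}$ for a partition $E=F_1\sqcup\dots\sqcup F_k$ with $k\geq2$. The part of the tree leaving $x$ in direction $e_{F_i}$ is a \textbf{branch} at $x$, and $F_i$ is its \textbf{label}.

Labels shrink as one moves out along a branch. So the path between two points $x,y$ of a line is $[x,y]$, and the branch at $x$ containing $y$ has label $D(x,y)$. If the line lies in $L$, its labels at $x$ are flats of $M_x$. Conversely, branches at $x$ whose labels partition $E$ form a line. From now on, all lines and branches lie in $L$.

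\begin{lemma}\label{lem:branch}
Let $x\in L$, and let $F$ be a flat of $M_x$ of rank $1$ or $2$. There is a branch at $x$ with label $F$. It can be chosen to contain any given $y\in L$ with $D(x,y)=F$. If $F$ has rank $2$, there are infinitely many branches at $x$ with label $F$.
\end{lemma}

\begin{proof}
We induct on $|F|$. Suppose the ray from $x$ in direction $e_F$ stays in $L$ up to a point $z\neq x$. Then $E\setminus F$ is a flat of $M_z$, so $F$ is a union of classes of $M_z$. Given a partition of $F$ into two or more flats of $M_z$, we obtain a branch at $x$ by stopping at $z$ and attaching branches with those labels.

If the whole ray lies in $L$, it is a branch. Otherwise, stop at the first point $z$ where it is about to leave $L$. There $F$ is not a flat, so we may split it into its classes. This branch contains $y$ if $[x,y]$ is straight. If $[x,y]$ is not straight, stop instead at its first bend $z$, split $F$ into $D(z,y)$ and the remaining classes, and use induction to pass through $y$. Finally, if $F$ has rank $2$, then by (L2) it has rank $2$ at all points of the ray near $x$. We may split it into classes at any of them.
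\end{proof}

\begin{remark}
We allow an unbounded edge to have a label of rank $2$. In $\R^2$ this admits the Euclidean lines parallel to an axis as degenerate tropical lines. Such an edge can be split arbitrarily far out, so this convention has no effect on Theorems~\ref{thm:SG}, \ref{thm:MR} and~\ref{thm:fail}.
\end{remark}

\subsection{Apartments}
Let $B=\{1,2,3\}$ be a basis of the underlying matroid. For $f\notin B$ and $i\in B$, put $\alpha_{fi}=v(B-i+f)-v(B)$. For $f\in B$, put $\alpha_{ff}=0$ and $\alpha_{fi}=\infty$ for $i\ne f$. Define $\varphi:\R^3\to\R^E$ by
\begin{equation}\label{eq:phi}
\varphi(z)_f=\min\{z_1+\alpha_{f1},\ z_2+\alpha_{f2},\ z_3+\alpha_{f3}\}.
\end{equation}
This map carries segments to segments, and $\varphi(z)_i=z_i$ for $i\in B$. We call its image the \textbf{apartment} of $B$. It is the local tropical linear space of Rinc\'on~\cite{Rin}, to which we refer for the following facts.
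\begin{enumerate}
\item[(L3)] For $x\in L$ and $f\in E$, the minimum of $x_f,\ x_1+\alpha_{f1},\ x_2+\alpha_{f2},\ x_3+\alpha_{f3}$ is attained at least twice.
\item[(L4)] The apartment is the set of $x\in L$ for which $B$ is a basis of $M_x$. For $f\notin B$, the unique circuit of $M_{\varphi(z)}$ in $B+f$ consists of $f$ and the indices attaining the minimum in~\eqref{eq:phi}.
\end{enumerate}
For $x$ in the apartment, write $K_i(x)$ for the class of $i$ in $M_x$. By (L4), it is the set of $f$ for which only the $i$th term attains the minimum in~\eqref{eq:phi}.

\begin{lemma}\label{lem:move}
Let $x=\varphi(z)$ and $x'=\varphi(z+\lambda e_i)$ with $\lambda>0$. Then $x'$ is at distance $\lambda$ from $x$, and
\[
D(x,x')=K_i(x),\qquad K_i(x')\subseteq K_i(x),\qquad K_j(x')\supseteq K_j(x)\ \text{ for }j\neq i.
\]
If $D(x',U)=K_i(x')$ for a point $U$, then $D(x,U)=K_i(x)$ and $x'\in[x,U]$.
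\end{lemma}

\begin{proof}
The inclusions are clear from~\eqref{eq:phi}. The same formula shows that $x'-x$ is nonnegative with support $K_i(x)$, and that it takes its maximum value $\lambda$ on all of $K_i(x')$. Choose the representative of $U$ for which $U-x'$ is nonnegative with support $K_i(x')$. Then $U-x$ is nonnegative with support $K_i(x)$. Also $D(x',x)$ is disjoint from $K_i(x')$, so $x'\in[x,U]$.
\end{proof}

\section{Sylvester--Gallai in tropical planes}\label{sec:SG}

This section proves the first assertion of Theorem~\ref{thm:SG}. Extending the terminology of~\cite{BJLR}, we call two distinct points of $L$ \textbf{coaxial} if infinitely many lines contain both. Until the end of Section~\ref{sec:MR}, $\cP$ is a set of $n\geq4$ points of $L$, no two of which are coaxial.

\subsection{The line through two points}

\begin{lemma}\label{lem:rigid}
Distinct points $P,Q\in\cP$ lie on exactly one line, denoted $PQ$. For $x\in PQ$, the following hold.
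\begin{enumerate}
\item[(a)] Every rank $2$ flat of $M_x$ meets $D(x,P)\cup D(x,Q)$.
\item[(b)] If $x=P$ or $x\notin[P,Q]$, then $D(x,Q)$ has rank $2$.
\item[(c)] If $y\in L$ and $D(x,y)$ is a label of $PQ$ at $x$ other than $D(x,P)$ and $D(x,Q)$, then $y\in PQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
To construct a line, partition $E$ into $D(P,Q)$ and classes of $M_P$, and apply Lemma~\ref{lem:branch}.

Let $x$ lie on any line through $P$ and $Q$. Suppose a rank $2$ flat $F$ of $M_x$ misses $D(x,P)\cup D(x,Q)$. Keep the branches at $x$ leading to $P$ and $Q$, and partition the rest of $E$ into $F$ and classes. Lemma~\ref{lem:branch} then gives infinitely many lines through $P$ and $Q$. This contradiction proves (a), for every line through $P$ and $Q$.

It follows that all labels at $x$ other than $D(x,P)$ and $D(x,Q)$ are classes. Thus two lines through $P$ and $Q$ have the same outgoing directions at every common point, and so they are equal. In the situation of (b), the union in (a) is just $D(x,Q)$, which therefore cannot be a class. For (c), replace the branch with label $D(x,y)$ by one through $y$, and use uniqueness.
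\end{proof}

\subsection{Triple lines and their sectors}

\begin{lemma}\label{lem:triple}
Suppose a line $\ell$ contains distinct points $P,Q,R\in\cP$, and let $c$ be their median in the tree $\ell$. Then $M_c$ has exactly three classes, namely $D(c,P)$, $D(c,Q)$ and $D(c,R)$. For every other $U\in\cP$, the set $D(c,U)$ is the union of two of them. In particular, $U\notin\ell$.
\end{lemma}

\begin{proof}
The flats $A=D(c,P)$, $B=D(c,Q)$ and $C=D(c,R)$ are pairwise disjoint. By Lemma~\ref{lem:rigid}(a), every rank $2$ flat of $M_c$ meets at least two of them, so none of them has rank $2$. By Lemma~\ref{lem:rigid}(b), it follows that $c\notin\{P,Q,R\}$. Hence $A,B,C$ are classes, and every rank $2$ flat is spanned by two of them.

Suppose there is a fourth class $G$. The flat $F$ spanned by $A$ and $G$ contains $B$ or $C$, say $B$. The flat spanned by $C$ and $G$ contains $A$ or $B$, so it equals $F$. Then $F$ contains $A$, $B$ and $C$, so it is the only rank $2$ flat. This is impossible in a matroid of rank $3$.

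Now let $U$ be another point of $\cP$. We have $U\neq c$, since otherwise $U$ would be the median of $U,P,Q$. Suppose $D(c,U)=A$. Lemma~\ref{lem:rigid}(c), applied to $Q$ and $R$, gives $U\in\ell$. Then the flat $B\cup C$ contradicts Lemma~\ref{lem:rigid}(a) for $P$ and $U$. The same argument excludes $B$ and $C$, so $D(c,U)$ has rank $2$.
\end{proof}

Thus every line determined by $\cP$ is either ordinary or a \textbf{triple line}, containing exactly three points of $\cP$. We call $c$ the \textbf{center} of the triple line. By Lemma~\ref{lem:triple}, distinct triple lines have distinct centers.

\begin{definition}
Let $\ell$ be a triple line with center $c$, and let $P\in\ell\cap\cP$. The \textbf{sector} of $P$ is
\[
\Sigma(\ell,P)=\{U\in\cP\setminus\ell:\ c\in[P,U]\}.
\]
Equivalently, it consists of those $U\in \cP$ for which $U-c$ attains its minimum exactly on $D(c,P)$.
\end{definition}

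By Lemma~\ref{lem:triple}, the three sectors of $\ell$ partition $\cP\setminus\ell$. See Figure~\ref{fig:sectors}.

\begin{figure}[h]
\begin{tikzpicture}[scale=.8]
\draw (0,0)--(-2.6,0); \draw (0,0)--(0,-2.2); \draw (0,0)--(1.9,1.9);
\fill (-1.9,0) circle (2.5pt) node[below]{$P$};
\fill (0,-1.6) circle (2.5pt) node[right]{$Q$};
\fill (1.3,1.3) circle (2.5pt) node[below right]{$R$};
\draw[fill=white] (0,0) circle (2.5pt) node[above left]{$c$};
\node at (1.8,-0.5){$\Sigma(\ell,P)$};
\node at (-1,1.3){$\Sigma(\ell,Q)$};
\node at (-1.4,-1.4){$\Sigma(\ell,R)$};
\end{tikzpicture}
\caption{The sectors of a triple line in the standard plane.}\label{fig:sectors}
\end{figure}

Let $\ell,\ell'$ be triple lines through $P\in\cP$, with centers $c,c'$. Write $\ell'\leq_P\ell$ if $c'\in[P,c]$. This is a partial order in which the lines below any given line form a chain. The \textbf{depth} of $\ell$ at $P$ is the number of lines $\ell'<_P\ell$. If $\ell$ and $\ell'$ are incomparable, then $\Sigma(\ell,P)$ and $\Sigma(\ell',P)$ are disjoint, since no segment $[P,U]$ contains both centers.

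\begin{lemma}\label{lem:order}
Let $\ell$ and $\ell'$ be distinct triple lines, with points $P,Q,R$ and $P,Q',R'$ and centers $c$ and $c'$.
\begin{enumerate}
\item[(a)] Suppose $\ell'<_P\ell$. After possibly exchanging $Q'$ and $R'$, we have $Q'\in\Sigma(\ell,R)$, $R'\in\Sigma(\ell,Q)$, and
\[
D(c',P)\subseteq D(c,P),\qquad D(c',Q')\supseteq D(c,Q),\qquad D(c',R')\supseteq D(c,R).
\]
\item[(b)] Otherwise, $Q'$ and $R'$ lie in the same sector of $\ell$. This sector is $\Sigma(\ell,P)$ if and only if $\ell<_P\ell'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A,B,C$ be the labels at $c$ leading to $P,Q,R$, and let $A',B',C'$ be those at $c'$ leading to $P,Q',R'$. Choose representatives with
\[
c=P-p,\qquad c'=P-p',\qquad Q'=c'+q',\qquad R'=c'+r',
\]
where $p,p',q',r'$ are nonnegative with supports $A,A',B',C'$. Then $Q'-c=p-p'+q'$ and $R'-c=p-p'+r'$. Note that $\ell'<_P\ell$ implies $p'\leq p$.

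Suppose $p-p'$ has a negative entry, so that we are in case (b). Its minimum is attained only inside $A'$, where $q'$ and $r'$ vanish. Hence $Q'-c$ and $R'-c$ attain their minima on the same set, and $Q',R'$ lie in the same sector. That sector is $\Sigma(\ell,P)$ exactly when $c$ lies in $[P,Q']\cap[P,R']=[P,c']$.

Now suppose $p'\leq p$. Then $A'\subseteq A$, and $D(c,c')$ is a nonempty flat contained in $A$, so it equals $A$. By Lemma~\ref{lem:rigid}(c), applied to $Q$ and $R$, the point $c'$ lies on the branch of $\ell$ with label $A$. If $c'\notin[P,c]$, then $D(c',Q)=D(c',P)=A'$, contrary to Lemma~\ref{lem:triple} for $\ell'$. So $\ell'<_P\ell$.

The nonnegative vectors $Q'-c$ and $R'-c$ vanish exactly on $(B\cup C)\setminus B'$ and $(B\cup C)\setminus C'$. These two sets partition $B\cup C$, because $B\cup C\subseteq B'\cup C'$. By Lemma~\ref{lem:triple}, neither is all of $B\cup C$. So both are nonempty, and by the same lemma they are $C$ and $B$ in some order. This gives (a).
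\end{proof}

\subsection{The parity argument}

\begin{lemma}\label{lem:one}
The set $\cP$ determines an ordinary line.
\end{lemma}

\begin{proof}
Suppose not. Let $\ell$ be a triple line with points $P,Q,R$. The other triple lines through $P$ partition $\cP\setminus\ell$ into pairs. By Lemma~\ref{lem:order}, each pair is contained in $\Sigma(\ell,P)$ or disjoint from it. So every sector of every triple line has even size.

By the same lemma, a pair has exactly one point in $\Sigma(\ell,Q)$ if and only if its line is below $\ell$. Since $|\Sigma(\ell,Q)|$ is even, the depth of $\ell$ at $P$ is even. This holds for all $\ell$ and $P$. A line of positive depth lies above a line of depth one less, so all depths are zero.

Since $n\geq4$, some sector $\Sigma(\ell,P)$ contains a point $U$. By Lemma~\ref{lem:order} we have $\ell<_PPU$, so $PU$ has positive depth. This is a contradiction.
\end{proof}

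\section{A quadratic bound for ordinary tropical lines}\label{sec:bounds}

Let $\omega$ be the number of ordinary lines, and let $\omega(P)$ be the number of them through $P\in\cP$.

Call $x\in L$ a \textbf{pivot} of two points $U,V\in\cP$ if $D(x,U)$ and $D(x,V)$ are distinct classes of $M_x$. A pivot lies on $[U,V]$. \emph{If $UV$ is a triple line, its center $c$ is the only pivot of $U$ and $V$.} Indeed, let $W$ be the third point. A point $x\neq c$ of $[U,c]$ lies outside $[V,W]$, so $D(x,V)$ has rank $2$ by Lemma~\ref{lem:rigid}(b). The same applies to $[c,V]$.

\subsection{Frames}
Fix $P\in\cP$ and an ordered basis $(1,2,3)$ of the underlying matroid. Parametrize its apartment by
\[
\pt ts=\varphi(P_1,\ P_2-t,\ P_3-s).
\]
Let $T$ be the set of $t>0$ such that $\pt t0$ is the center of a triple line through $P$. Let $S$ be the set of $s>0$ such that $\pt0s$ is the center of a triple line through $P$.

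\begin{definition}
The ordered basis is a \textbf{frame} at $P$ if both $S$ and $T$ are nonempty.
\end{definition}

For $t\in T$, the three labels of the triple line at $\pt t0$ are $K_1$, $K_2$ and $K_3$. Comparing the first three coordinates shows that $K_2$ leads to $P$. Let $Z_t$ be the point of $\cP$ on the branch labeled $K_3$. Likewise, for $s\in S$, the label $K_3$ at $\pt0s$ leads to $P$. Let $Y_s$ be the point of $\cP$ on the branch labeled $K_2$. The points $Z_t$ and $Y_s$ are all distinct, since they lie on distinct lines through $P$.

The point $P$ need not lie in the apartment. The next lemma controls how it can leave it.

\begin{lemma}\label{lem:wall}
In a frame at $P$, the following hold for all real $t>0$.
\begin{enumerate}
\item[(a)] The point $x=\pt t0$ satisfies $D(x,P)=K_2(x)$ and $\pt00\in[P,x]$. The same holds for $x=\pt0t$, with $K_3$ in place of $K_2$.
\item[(b)] If $P\neq\pt00$, then the local matroid at $\pt tt$ has a circuit of the form $\{2,3,f\}$.
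\end{enumerate}
\end{lemma}

\begin{proof}
Translate $L$ so that $P=0$. We claim that no $f\in E$ has $\alpha_{f1}=\alpha_{f3}<\infty$.

Suppose such elements exist. Fix $u\in T$, and let $\ell$ be the triple line with center $c=\pt u0$. Since $M_c$ has only three classes, each minimum in~\eqref{eq:phi} is attained once at $c$. For $f$ as above it must be attained by the second term, so $\lambda_f=\alpha_{f1}-\alpha_{f2}$ is finite and exceeds $-u$. Choose $f$ with $\lambda_f$ least, and put $x=\varphi(0,\lambda_f,0)$. By (L4), $\{1,2,3,f\}$ is a circuit of $M_x$.

We apply Lemma~\ref{lem:rigid} to the two points of $\ell\cap\cP$ other than $P$. Since $D(c,x)=K_2(c)$, part (c) gives $x\in\ell$. Both points lie on the branch at $x$ labeled $D(x,c)$, and this label is the flat spanned by $1$ and $3$. By part (a), it shares an element $g$ with the flat spanned by $2$ and $f$. The element $g$ is parallel to neither $1$ nor $3$, because $\{1,2,f\}$ and $\{2,3,f\}$ are independent. So $\{1,3,g\}$ is a circuit of $M_x$, which means that
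\[
\alpha_{g1}=\alpha_{g3}<\alpha_{g2}+\lambda_f .
\]
Thus $\lambda_g<\lambda_f$, a contradiction. This proves the claim. By symmetry, no $f$ has $\alpha_{f1}=\alpha_{f2}<\infty$.

By (L3), the vector $P-\varphi(0)$ is nonnegative. Moreover, for $f$ in its support $W$, the minimum of $\alpha_{f1},\alpha_{f2},\alpha_{f3}$ is attained at least twice. Hence
\[
\alpha_{f2}=\alpha_{f3}<\alpha_{f1}\qquad\text{for all }f\in W.
\]
Together with (L4), this gives (b). It also gives $W\subseteq K_2(x)$ for $x=\pt t0$. The vector $\varphi(0)-x$ is nonnegative with support $K_2(x)$, so $D(x,P)=K_2(x)$. This vector takes its maximum value $t$ on all of $W=D(\varphi(0),P)$, so $\varphi(0)\in[P,x]$. The other half of (a) is symmetric.
\end{proof}

Frames come from pairs of incomparable lines. The \textbf{spread} of two incomparable triple lines $\ell_1,\ell_2$ through $P$ is the smaller of the sizes of the two chains
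\[
\{\ell:\ \ell\leq_P\ell_1,\ \ell\not\leq_P\ell_2\}\qquad\text{and}\qquad\{\ell:\ \ell\leq_P\ell_2,\ \ell\not\leq_P\ell_1\}.
\]

\begin{lemma}\label{lem:frame}
Let $\ell_1,\ell_2$ be incomparable triple lines through $P$, with spread $k$. Then either there is a frame at $P$ with $|S|,|T|\geq k$, or there are points $Z\in\ell_1$ and $Y\in\ell_2$ of $\cP\setminus\{P\}$ such that $ZY$ is ordinary.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}(b), the two points of $\ell_2\cap\cP$ other than $P$ lie in one sector $\Sigma(\ell_1,Z)$, with $Z\neq P$. Similarly, those of $\ell_1$ lie in one sector $\Sigma(\ell_2,Y)$, with $Y\neq P$. Suppose $\ell_0=ZY$ is a triple line, with third point $X$. Write $c_i$ for the center of $\ell_i$.

Since $Y\in\Sigma(\ell_1,Z)$, Lemma~\ref{lem:order} gives $\ell_1<_Z\ell_0$. Likewise $\ell_2<_Y\ell_0$. By Lemma~\ref{lem:order}(a), the point $P$ lies in neither $\Sigma(\ell_0,Z)$ nor $\Sigma(\ell_0,Y)$, so it lies in $\Sigma(\ell_0,X)$. The same lemma now gives
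\[
D(c_2,Y)\subseteq D(c_0,Y)\subseteq D(c_1,P),\qquad D(c_1,Z)\subseteq D(c_0,Z)\subseteq D(c_2,P).
\]
It also shows that $D(c_0,X)$ is contained in the remaining class at $c_1$, and in the remaining class at $c_2$.

Choose elements $1\in D(c_0,X)$, $2\in D(c_2,Y)$ and $3\in D(c_1,Z)$. They form a basis of both $M_{c_1}$ and $M_{c_2}$, so $c_1$ and $c_2$ lie in their apartment. Since $2\in D(c_1,P)$, we have $c_1=\pt t0$ for some $t>0$. Similarly $c_2=\pt0s$ for some $s>0$. So $(1,2,3)$ is a frame at $P$.

By Lemma~\ref{lem:wall}(a), the segment $[P,c_1]$ consists of $[P,\pt00]$ and the points $\pt\lambda0$ with $0<\lambda\leq t$. The first part also lies in $[P,c_2]$. So every line $\ell\leq_P\ell_1$ with $\ell\not\leq_P\ell_2$ contributes an element to $T$. Hence $|T|\geq k$, and in the same way $|S|\geq k$.
\end{proof}

\subsection{The Euclidean algorithm}
The next lemma is illustrated in Figure~\ref{fig:euclid}.

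\begin{figure}[h]
\begin{tikzpicture}[scale=.85]
\draw[dashed] (0,2)--(0,0)--(5,0);
\draw[dashed] (3,0)--(5,2);
\draw[thick] (-1.8,2)--(5,2)--(5,-1.4);
\draw[thick] (5,2)--(6.3,3.3);
\fill (0,0) circle (2.5pt) node[below left]{$P$};
\fill (-1.3,2) circle (2.5pt) node[below]{$Y_s$};
\fill (5,-1) circle (2.5pt) node[right]{$Z_t$};
\fill (5.9,2.9) circle (2.5pt) node[below right]{$X$};
\draw[fill=white] (5,0) circle (2.5pt) node[right]{$\pt t0$};
\draw[fill=white] (0,2) circle (2.5pt) node[above]{$\pt 0s$};
\draw[fill=white] (5,2) circle (2.5pt) node[above left]{$\pt ts$};
\draw[fill=white] (3,0) circle (2.5pt) node[below]{$\pt{t-s}0$};
\end{tikzpicture}
\caption{One step of the Euclidean algorithm, drawn in an apartment. Filled dots are the projections of points of $\cP$ to the coordinates $1,2,3$. Open dots are centers.}\label{fig:euclid}
\end{figure}

\begin{lemma}\label{lem:euclid}
Fix a frame at $P$, and let $t\in T$ and $s\in S$.
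\begin{enumerate}
\item[(a)] The point $w=\pt ts$ is the only pivot of $Z_t$ and $Y_s$.
\item[(b)] Suppose $t\neq s$, the line $Z_tY_s$ has a third point $X$, and $PX$ is a triple line. Then $t-s\in T$ or $s-t\in S$.
\item[(c)] If $t=s$, then $P=\pt00$ and the line $Z_tY_s$ is ordinary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $c=\pt t0$. Lemma~\ref{lem:move} gives $D(w,Z_t)=K_3(w)$ and $c\in[w,Z_t]$. Similarly $D(w,Y_s)=K_2(w)$. So $w$ is a pivot.

Let $x\neq w$ be a point of $[w,Z_t]$. If $x\in[w,c]$, then $x$ is in the apartment, and $D(x,Y_s)=D(x,w)$ contains both $1$ and $2$. Otherwise $x$ lies beyond $c$ on the triple line $PZ_t$, and $D(x,Y_s)=D(x,c)=D(x,P)$ has rank $2$ by Lemma~\ref{lem:rigid}(b). In neither case is $x$ a pivot. The segment $[w,Y_s]$ is treated in the same way.

(b) The center of $Z_tY_s$ is its pivot $w$, so $D(w,X)=K_1(w)$. By symmetry assume $t>s$, and put $x=\pt{t-s}0$. The point $w$ is obtained from $x$ by increasing $z_1$ by $s$. So $D(x,X)=K_1(x)$ by Lemma~\ref{lem:move}, while $D(x,P)=K_2(x)$ by Lemma~\ref{lem:wall}(a). Thus $x$ is a pivot of $P$ and $X$. It is therefore the center of $PX$, and $t-s\in T$.

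(c) Suppose $P\neq\pt00$. By Lemma~\ref{lem:wall}(b), $M_w$ has a circuit $\{2,3,f\}$. The flat spanned by $1$ and $f$ has rank $2$ and misses $K_2(w)\cup K_3(w)$. This contradicts Lemma~\ref{lem:rigid}(a) for $Z_t$ and $Y_s$. So $P=\pt00$.

If $Z_tY_s$ had a third point $X$, then as in (b) we would get $D(P,X)=K_1(P)$. This has rank $1$, contrary to Lemma~\ref{lem:rigid}(b).
\end{proof}

For each $P$ that has a frame, fix one maximizing $\min(|S|,|T|)$. Let $m(P)$ be this maximum, and let $q(P)=|S\cap T|$ for the chosen frame. If $P$ has no frame, put $m(P)=q(P)=0$.

\begin{lemma}\label{lem:diag}
We have $\sum_{P\in\cP}q(P)\leq\omega$.
\end{lemma}

\begin{proof}
To each $P$ and each $u\in S\cap T$, Lemma~\ref{lem:euclid}(c) assigns the ordinary line $Z_uY_u$. We show that this assignment is injective.

Suppose $(P,u)$ and $(P',u')$ give the same line, with $\delta=u'-u\geq0$. Use primes for the frame at $P'$. After exchanging $2'$ and $3'$ if necessary, we have $Z_u=Z'_{u'}$ and $Y_u=Y'_{u'}$. By Lemma~\ref{lem:euclid}(a), the points $\pt uu$ and $\pt{u'}{u'}'$ are the same point $w$.

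The points $c=\pt u0$ and $\pt{u'}\delta'$ both lie on $[w,Z_u]$ at distance $u$ from $w$, so they coincide. By Lemma~\ref{lem:move},
\[
2'\in D(w,Y_u)=K_2(w)\subseteq K_2(c)=D(c,P).
\]
Since $\{1',2',3'\}$ is a basis of $M_c$, the class $D(c,P)$ contains neither $1'$ nor $3'$. Hence
\[
P_{3'}-P_{1'}=c_{3'}-c_{1'}=P'_{3'}-P'_{1'}-\delta .
\]
Symmetrically, $\pt0u=\pt\delta{u'}'$ and $P_{2'}-P_{1'}=P'_{2'}-P'_{1'}-\delta$.

So the parametrization attached to $P$ and the basis $(1',2',3')$ is $(t,s)\mapsto\pt{t+\delta}{s+\delta}'$. It sends $(u,0)$ and $(0,u)$ to centers of triple lines through $P$. This basis is therefore a frame at $P$ in which $u\in S\cap T$. Lemma~\ref{lem:euclid}(c) gives $P=\pt\delta\delta'$, and also $P'=\pt00'$. If $\delta>0$, then $D(P',P)$ is a class by Lemma~\ref{lem:move}, contrary to Lemma~\ref{lem:rigid}(b). Hence $u=u'$ and $P=P'$.
\end{proof}

\subsection{An additive inequality}
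For sets $S,T$ of positive reals, call a pair $(t,s)\in T\times S$ \textbf{reducible} if $t-s\in T$ or $s-t\in S$. The next proof counts pairs by running the Euclidean algorithm backwards, as in the Calkin--Wilf tree~\cite{CW}.

\begin{lemma}\label{lem:add}
If $S$ and $T$ are sets of $m$ positive reals, then at least $m^2/4-m|S\cap T|$ pairs are not reducible.
\end{lemma}

\begin{proof}
Each reducible pair arises from exactly one $(t,s)\in T\times S$, either as $(t+s,s)$ with $t+s\in T$, or as $(t,t+s)$ with $t+s\in S$. So the number of reducible pairs is
\[
\#\{(t,s):t+s\in S\cup T\}+\#\{(t,s):t+s\in S\cap T\}.
\]
The second term is at most $m|S\cap T|$.

To bound the first, list the disjoint union of $S$ and $T$ as $u_0\geq u_1\geq\dots\geq u_{2m-1}$. The entry $u_r$ forms a pair with at least $m-r$ later entries. The sums of these pairs are distinct and exceed $u_r$, so at most $r$ of them lie in $S\cup T$. Hence at least $\sum_{0\leq r\leq m/2}(m-2r)\geq m^2/4$ of the $m^2$ pairs have their sum outside $S\cup T$.
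\end{proof}

Let $k(P)$ be the largest spread of two incomparable triple lines through $P$, or $0$ if there are no such lines.

\begin{lemma}\label{lem:upper}
We have $\sum_{P\in\cP}k(P)\leq3n\sqrt\omega+12\omega$.
\end{lemma}

\begin{proof}
Suppose $m=m(P)>0$. In the chosen frame at $P$, keep only the $m$ smallest elements of each of $S$ and $T$. This does not change whether a remaining pair is reducible.

Let $(t,s)$ be a remaining pair that is not reducible. By Lemma~\ref{lem:euclid}, either $Z_tY_s$ is ordinary, or it has a third point $X$ and $PX$ is ordinary. The first case occurs for at most $\omega$ pairs. The second occurs for at most $m\,\omega(P)$ pairs, since $t$ and $X$ determine $s$. Lemma~\ref{lem:add} gives
\[
m^2/4\leq\omega+m\bigl(\omega(P)+q(P)\bigr),\qquad\text{so}\qquad m(P)\leq2\sqrt\omega+4\bigl(\omega(P)+q(P)\bigr).
\]
The last inequality also holds when $m(P)=0$. Summing it, and using $\sum\omega(P)=2\omega$ and Lemma~\ref{lem:diag}, we obtain $\sum m(P)\leq2n\sqrt\omega+12\omega$.

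It remains to show that $k(P)\leq m(P)+\sqrt\omega$. Suppose $k(P)>m(P)$, and take the two chains in the definition of a pair of spread $k(P)$. For $m(P)<i,j\leq k(P)$, the $i$th lowest line of the first chain and the $j$th lowest line of the second are incomparable, with spread greater than $m(P)$. Lemma~\ref{lem:frame} attaches an ordinary line $ZY$ to them. Different pairs $(i,j)$ give different lines, so $(k(P)-m(P))^2\leq\omega$.
\end{proof}

\subsection{Finding lines of large spread}

\begin{lemma}\label{lem:lower}
If $n\geq750$, then $\omega+200\sum_{P\in\cP}k(P)\geq n^2/20$.
\end{lemma}

\begin{proof}
A \textbf{flag} is a pair $(\ell,P)$, where $\ell$ is a triple line and $P\in\ell\cap\cP$. If there are $\tau$ triple lines, then there are $3\tau=\binom n2-\omega$ flags. For each $P$, fix a longest chain for $\leq_P$. Call it the \textbf{spine} at $P$, and let $h(P)$ be its size. Every flag is of one of the following three kinds.

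\textbf{Flags on a spine.} By Lemma~\ref{lem:order}(b), each line above $\ell$ contributes two points to $\Sigma(\ell,P)$. The three sectors of a triple line have total size $n-3$. Hence
\[
\sum_Ph(P)\bigl(h(P)-1\bigr)\leq(n-3)\tau\leq n^3/6.
\]
By the Cauchy--Schwarz inequality, the number of these flags is $\sum h(P)\leq n^2/\sqrt6+n\leq0.41n^2+n$.

\textbf{Flags with $|\Sigma(\ell,P)|<n/200$.} Let $\Sigma(\ell,Q)$ be a largest sector of $\ell$. It has more than $n/4$ points, so $Q\neq P$. By Lemma~\ref{lem:order}(a), each line below $\ell$ at $Q$ has a point in $\Sigma(\ell,P)$. So the depth of $\ell$ at $Q$ is less than $n/200$.

Lines of equal depth at $Q$ are incomparable, and so their sectors of $Q$ are disjoint. At most three of these sectors have more than $n/4$ points. Thus there are at most $3n(n/200+1)$ possible lines $\ell$. Each has at most two flags of this kind, which gives at most $0.03n^2+6n$ flags.

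\textbf{The remaining flags.} Fix $P$. For $\ell$ off the spine, let $j(\ell)\geq1$ be the number of lines $\ell'\leq_P\ell$ that are off the spine. Since the spine is a longest chain, $\ell$ is incomparable with its top element, and at least $j(\ell)$ lines of the spine are not below $\ell$. Hence $j(\ell)\leq k(P)$.

Lines with the same value of $j$ are incomparable, so at most $200$ of them have $|\Sigma(\ell,P)|\geq n/200$. Thus at most $200\,k(P)$ flags at $P$ remain.

Adding the three bounds gives $\binom n2-\omega\leq0.44n^2+7n+200\sum k(P)$. The lemma follows, since $7.5n\leq0.01n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SG}]
Lemma~\ref{lem:one} gives $\omega\geq1$, which suffices for $n<750$. For $n\geq750$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
n^2/20\leq600\,n\sqrt\omega+2401\,\omega.
\]
If $\omega<10^{-9}n^2$, the right side is less than $n^2/50$, which is impossible.
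\end{proof}

\subsection{Sets with few ordinary lines}
We now work in the standard plane, using the point-line duality of~\cite[Section 2.1]{BJLR}. It replaces $\cP$ by an arrangement of $n$ lines with non-coaxial centers, any two of which meet exactly once. Ordinary lines become \textbf{ordinary points}, which lie on exactly two lines. All other crossings are triple points.

Identify $\R^2$ linearly with $\{x+y+z=0\}\subset\R^3$, so that the three rays of a line have directions
\[
u_1=(0,1,-1),\qquad u_2=(-1,0,1),\qquad u_3=(1,-1,0).
\]
Two centers are then coaxial exactly when they share a coordinate. For $n=2k+1$, call an arrangement of $n$ lines \textbf{packed} if each coordinate of its centers runs through $-k,\dots,k$.

\begin{theorem}\label{thm:gasket}
A packed arrangement of $n$ lines has at least $(n-1)(n-3)/8$ ordinary points. This bound is attained whenever $n$ is a power of $3$. For every $n$, there is an arrangement of $n$ lines with non-coaxial centers and at most $n^2/8+O(n^{3/2})$ ordinary points.
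\end{theorem}

\begin{proof}
For a packed arrangement with $\tau$ triple points, put $\Delta=(n^2-1)/8-\tau$. The number of ordinary points is $\binom n2-3\tau=(n-1)(n-3)/8+3\Delta$.

\textbf{The lower bound.} Let $H_n$ be the set of integer points with $|x|,|y|,|z|\leq k$. It has $3k^2+3k+1$ elements. Let $\nu(p)$ be the number of open rays through $p\in H_n$.

If the $u_1$-ray from $(x_i,y_i,z_i)$ meets the $u_2$-ray from $(x_j,y_j,z_j)$, it does so at $(x_i,y_j,z)$ with $z_j<z<z_i$. By symmetry, every crossing lies in $H_n$, and so $\sum\binom{\nu(p)}2=\binom n2$. The open $u_1$-ray from a center $(x,y,z)$ contains $k-\frac12(y-z)-\frac12|x|$ points of $H_n$. Summing over all rays gives $\sum\nu(p)=3kn-\frac32k(k+1)$. Therefore
\[
\#\{p\in H_n:\nu(p)\in\{0,3\}\}=\sum_{p\in H_n}\Bigl(1-\nu(p)+\binom{\nu(p)}2\Bigr)=\frac{n^2-1}8+n .
\]
The $n$ centers have $\nu=0$, so $\Delta\geq0$.

\textbf{Sharpness.} Given a packed arrangement of $m$ lines, take its three translates by $-mu_1$, $-mu_2$ and $-mu_3$. Together they form a packed arrangement of $3m$ lines. This is the recursion that defines the one-dimensional Sierpi\'nski gasket.

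Every point of $H_m$ lies on a $u_i$-ray of the $i$th translate, for $i=1,2,3$. So the new arrangement has at least $3\tau+(3m^2+1)/4$ triple points, and $\Delta$ is at most tripled. Starting from a single line, we get $\Delta=0$ for every power of $3$.

\textbf{General $n$.} A packed arrangement of $r=2k+1$ lines exists for each $k$. Take the centers $(k-2i,\,i,\,i-k)$ for $0\leq i\leq k$, and $(k+1-2i,\,i-k-1,\,i)$ for $1\leq i\leq k$.

Choose $j$ with $3^j\leq\sqrt n<3^{j+1}$, and let $r$ be the largest odd number with $3^jr\leq n$. Tripling $j$ times gives a packed arrangement with $\Delta\leq3^jr^2/8=O(n^{3/2})$. Adding $n-3^jr=O(\sqrt n)$ generic lines creates $O(n^{3/2})$ further ordinary points.
\end{proof}

\section{Motzkin--Rabin in tropical planes}\label{sec:MR}

By Lemmas~\ref{lem:rigid} and~\ref{lem:triple}, each pair of points of $\cP$ lies on one line, and each line contains at most three points of $\cP$. This lets us use the familiar count showing that Steiner triple systems are not two-colourable.

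\begin{proof}[Proof of Theorem~\ref{thm:MR}]
Suppose there are $r$ red and $b$ blue points. A triple line that is not monochromatic contains one pair of equal colours and two pairs of different colours. So there are at most $rb/2$ such lines. The number of pairs lying on monochromatic lines is therefore at least
\[
\binom r2+\binom b2-\frac{rb}2=\frac{n^2-n-3rb}2\geq\frac{n(n-4)}8 .
\]
Each line contains at most three pairs, which gives the stated bound.

The left side is positive unless $r=b=2$. In that case, if no line were monochromatic, the red pair and the blue pair would lie on two distinct triple lines. These lines would share two points of $\cP$, which is impossible.
\end{proof}

\section{Coaxial sets with no ordinary line}\label{sec:fail}

In the standard plane, every finite set of four or more points has an ordinary line~\cite[Theorem A]{BJLR}. The two constructions below prove the rest of Theorem~\ref{thm:fail}.

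\subsection{A configuration in every non-standard plane}

\begin{lemma}
If $L$ is not standard, it contains a finite set of four or more points with no ordinary line.
\end{lemma}

\begin{proof}
In the underlying matroid, choose a basis and an element $f$ parallel to none of its members. At least two of the $\alpha_{fi}$ are finite, so there is $y=\varphi(z)$ at which the minimum~\eqref{eq:phi} for $f$ is attained at least twice. Then $M_y$ has at least four classes.

Some class $C$ of $M_y$ lies in $k\geq3$ flats of rank $2$. Indeed, if a rank $2$ flat contains three classes, take $C$ outside it; otherwise any class will do. Put $x=y+\varepsilon e_C$ for small $\varepsilon>0$. By (L2), $M_x$ has classes $C,A_1,\dots,A_k$, and its rank $2$ flats are $E\setminus C$ and the sets $C\cup A_i$.

Let $P_i=x+\delta e_{A_i}$, with $\delta>0$ so small that $A_i$ is a class at every point of $[x,P_i]$. A branch at $x$ with label $A_i$ cannot split along this segment, so it contains $P_i$.

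We claim that $\{x,P_1,\dots,P_k\}$ has no ordinary line. A line through $P_i$ and $P_j$ contains $x\in[P_i,P_j]$. A line through $x$ and $P_i$ has $A_i$ as a label at $x$, and at most one of its labels there has rank $2$. Since $k\geq3$, some $A_j$ with $j\neq i$ is also a label. So the line contains $P_j$.
\end{proof}

\subsection{Large configurations in a fixed plane}
Let $E=\{1,\dots,5\}$ and $v=0$. Then $L$ is the tropicalization of a generic complex plane in $\mathbb P^4$. It is the union of the cones spanned by two vectors $e_i,e_j$. In the interior of such a cone, the classes are $\{i\}$, $\{j\}$ and $E\setminus\{i,j\}$. At a point $ae_i$ with $a>0$, the classes are the singletons, and the rank $2$ flats are $E\setminus\{i\}$ and the sets $\{i,j\}$.

Let $a\mapsto a^*$ be the involution of $\{1,\dots,2m\}$ that exchanges $2h-1$ and $2h$ for each $h$. Put
\[
\mathcal Q_m=\{0\}\cup\{ae_i+a^*e_j:\ i\neq j,\ 1\leq a\leq2m\}.
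\]

\begin{lemma}
For $m\geq 1$, the $20m+1$ points of $\mathcal Q_m$ are not collinear and have no ordinary line.
\end{lemma}

\begin{proof}
A line containing $\mathcal Q_m$ would have both $\{1,2\}$ and $\{1,3\}$ as labels at $0$, so there is none.

We use the following observation. \emph{Suppose a line passes through $ae_i$, where $a\in\{1,\dots,2m\}$, and has a label $\{j\}$ or $\{i,j\}$ there, with $j\neq i$. Then it contains three points of $\mathcal Q_m$.} Indeed, $E\setminus\{i\}$ is not a label, so at least three labels are singletons $\{l\}$ with $l\neq i$. The corresponding branches are rays, and they contain the points $ae_i+a^*e_l$.

Let a line $\ell$ contain distinct points $P,Q\in\mathcal Q_m$, with $P\ne0$. There are five cases.
\begin{enumerate}
\item $Q=0$. Write $P=ae_i+(a+1)e_j$. The segment $[0,P]$ bends at $ae_i+ae_j$, where its labels are $E\setminus\{i,j\}$ and $\{j\}$. The remaining label is $\{i\}$, so $\ell$ contains $(a+1)e_i+ae_j$.
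\item $P$ and $Q$ are nonzero with disjoint supports. Then $\ell$ contains $\min(P,Q)=0$.
\item The supports meet in a single element $i$, say with $P_i\leq Q_i$. Then $\ell$ contains $\min(P,Q)=P_ie_i$. The label there leading to $P$ is a singleton $\{j\}$ with $j\ne i$, so the observation applies.
\item $P=ae_i+(a+1)e_j$ and $Q=(a+1)e_i+ae_j$. At $\min(P,Q)$ the labels are $\{i\}$, $\{j\}$ and $E\setminus\{i,j\}$. The last branch cannot split inside the cone, so it reaches $0$.
\item $P$ and $Q$ have support $\{i,j\}$, and are not as in (4). Then, after possibly exchanging them, $Q_i>P_i$ and $Q_j>P_j$. The labels at $P$ are $\{i,j\}$ and $E\setminus\{i,j\}$. The second branch reaches the boundary of the cone at $e_i$ or $e_j$. There $\{i,j\}$ is a label, so the observation applies.
\end{enumerate}
In every case $\ell$ contains at least three points of $\mathcal Q_m$.
\end{proof}

\section{Realizations of matroids by line arrangements}\label{sec:univ}

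We now prove Theorem~\ref{thm:univ}. The plane is given by the well-known corank valuation of $M$, and the lines are built from the standard round-robin factorization of a complete graph.

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
\textbf{The plane.} Put $v(B)=0$ if $B$ is a basis of $M$, and $v(B)=1$ otherwise. As $v$ is finite, it suffices to check the three-term Pl\"ucker relations. Given distinct $f,i,j,k,l\in E$, the rank $2$ flats through $f$ partition $\{i,j,k,l\}$. According to the shape of this partition, the numbers
\[
v(fij)+v(fkl),\qquad v(fik)+v(fjl),\qquad v(fil)+v(fjk)
\]
are $(0,0,0)$, $(1,0,0)$, $(2,0,0)$, $(1,1,1)$ or $(2,2,2)$, up to order. The minimum is always attained at least twice, so $v$ defines a tropical plane $L$.

If complex vectors $a_i$ realize $M$, consider the vectors $a_i+tb_i$ with $b_i\in\mathbb C^3$ generic. The valuations of their determinants are given by $v$. So in this case $L$ is the tropicalization of a plane over $\mathbb C(\!(t)\!)$.

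\textbf{The lines.} Let $F$ be a rank $2$ flat of $M$, of size $k$. For each $i\in F$ we choose a partition $\Pi_{F,i}$ of $F\setminus\{i\}$ into sets of size at most two, so that no set is used for two different $i$.
\begin{itemize}
\item If $k$ is odd, identify $F$ with $\mathbb Z/k$, and take the pairs $\{i+d,i-d\}$ with $d\neq0$.
\item If $k$ is even, identify $F$ with the nonzero elements of $\mathbb Z/(k+1)$, and take the sets $\{j,i-j\}$ with $j\neq0,i$.
\end{itemize}
Let $\ell_i$ consist of the following points, where $F$ runs over the rank $2$ flats containing $i$:
\[
\lambda e_i\quad(\lambda\geq1),\qquad(1-\lambda)e_i+\lambda e_F\quad(0\leq\lambda\leq1),\qquad e_F+\lambda e_G\quad(\lambda\geq0,\ G\in\Pi_{F,i}).
\]
The labels at $e_i$ are $\{i\}$ and the sets $F\setminus\{i\}$. The labels at $e_F$ are $(E\setminus F)\cup\{i\}$ and the members of $\Pi_{F,i}$. Both families partition $E$, so $\ell_i$ is a tropical line.

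\textbf{Containment in $L$.} For every triple $B$ we have $v(B)\geq0$ and $v(B)-|B\cap F|\geq-2$. These inequalities show that the following triples are bases of the local matroid.
\begin{itemize}
\item At $\lambda e_i$: the bases of $M$ containing $i$.
\item At $(1-\lambda)e_i+\lambda e_F$: the triples $\{i,j,g\}$ with $j\in F\setminus\{i\}$ and $g\notin F$.
\item At $e_F+\lambda e_G$: the triples that contain $G$ and have at least two elements in $F$.
\end{itemize}
In each case these triples cover $E$, so the local matroid is loopless. Hence $\ell_i\subset L$.

\textbf{Intersections.} All the vectors listed have minimum coordinate $0$, so two of them represent the same point only if they are equal. Each one other than the $e_F$ determines the index $i$. For the first two types, $i$ is the position of the unique largest coordinate. A vector of the third type is recognized by having support of size at least two and a coordinate greater than $1$. It determines $F$ and $G$, and hence $i$.

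Therefore $\ell_i\cap\ell_j=\{e_F\}$ for $i\neq j$, where $F$ is the flat spanned by $i$ and $j$. A third line $\ell_l$ contains this point if and only if $l\in F$.
\end{proof}

For example, let $M$ be the matroid of the nine flexes of a complex cubic. We obtain nine lines in the tropicalization of a plane in $\mathbb P^8$ that meet in twelve triple points and nowhere else. By Theorem~\ref{thm:SG}, no tropical plane contains the dual configuration, with a unique line through each pair of points.

\end{document}
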